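\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\EMD}{\mathrm{EMD}}
\newcommand{\EMDuT}{\mathrm{EMDuT}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\noun}[1]{\textsc{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma]{lemma}
\declaretheorem[name=Corollary]{corollary}
\declaretheorem[name=Definition]{definition}
\declaretheorem[name=Proposition]{proposition}

\tikzset{rp/.style={circle,draw,thick,fill=white,inner sep=0pt,minimum size=0.6em},
         bp/.style={circle,fill,inner sep=0pt,minimum size=0.6em},
         arc/.style={->,very thick}}

\begin{document}

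\title{The Earth Mover's Distance under Translation\\ is Hard in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of translating one point set so as to minimize its Earth Mover's Distance to another. In fixed dimension, it can be solved in polynomial time for the $L_1$ and $L_\infty$ norms. For the Euclidean norm, approximation schemes with running time polynomial in $1/\eps$ have been known for twenty years. Bringmann, Staals, W\k{e}grzycki, and van Wordragen asked what can be achieved if the dependence on the accuracy must be $\eps^{-o(1)}$. In this regime the known bounds are quadratic from below and $n^{O(n)}$ from above.

We show that polynomial time cannot be achieved, already in the plane. The problem is NP-hard for weighted points, and for unweighted points a running time of $n^{O(1)}\eps^{-o(1)}$ would imply $\mathrm{FPT}=\mathrm{W[1]}$. Both results hold for every $L_p$ norm with rational $1<p<\infty$ and, in the Euclidean case, also for rigid motions. Our proofs adapt the perturbed counting gadgets with which Disser and Skutella showed that the Simplex Algorithm is NP-mighty. Finally, we improve the upper bound for unweighted points in the Euclidean plane to $2^{O(\sqrt n\log^2 n)}\eps^{-o(1)}$.
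\end{abstract}

\section{Introduction}

Comparing two shapes involves two decisions: which of their parts correspond, and how the shapes should be placed relative to each other. The Earth Mover's Distance~\cite{RTG00} makes the first decision by moving the mass of one point set onto the other as cheaply as possible. Minimizing this distance over all translations makes the second. Either decision is easy once the other has been made. For a fixed translation we face a transportation problem, and for a fixed correspondence we face a convex problem with one variable per dimension. In this paper we ask how hard it is to make both decisions at once.

\paragraph{\emph{Related literature.}}
The problem was introduced by Cohen and Guibas~\cite{CG99}, who gave heuristics and solved the case of squared Euclidean costs. Klein and Veltkamp~\cite{KV05} obtained constant-factor approximations. Cabello, Giannopoulos, Knauer, and Rote~\cite{CGKR08} gave fully polynomial approximation schemes for weighted points in the Euclidean plane, under translations and under rigid motions, and pointed out that no exact algorithm was known. Ding and Xu~\cite{DX17} gave such a scheme for rigid motions in any fixed dimension. For the $L_1$ and $L_\infty$ norms, exact polynomial-time algorithms were found by Eppstein et al.~\cite{EKSS15} in the plane and by Bringmann, Staals, W\k{e}grzycki, and van Wordragen~\cite{BSWW24} in any fixed dimension. Very recently, Bhattacharjee, Campbell, and Shome~\cite{BCS26} showed that unweighted planar point sets can also be aligned under rotation in polynomial time if costs are squared Euclidean distances.

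Bringmann et al.\ call the Euclidean case in dimension two and higher the ``most pressing open problem'' left by their work. This case contains the geometric median, which cannot in general be expressed by radicals~\cite{Bajaj88}. They therefore ask for the complexity of computing a $(1+\eps)$-approximation with a dependence of $\eps^{-o(1)}$ on the accuracy. The best upper bound for $n$ points is $n^{O(n)}\log^3(1/\eps)$, obtained by trying all matchings. The best lower bound is quadratic, assumes the Orthogonal Vectors Hypothesis, and comes from the one-dimensional problem. In particular, they leave open whether there is a polynomial-time algorithm in every fixed dimension.

\paragraph{\emph{Our approach.}}
Disser and Skutella~\cite{DS13} observed that an instance on which an algorithm takes exponential time can be made to do useful work. They start from a network, related to those of Zadeh~\cite{Zadeh73}, that forces minimum-cost flow algorithms to count to $2^k$. They perturb it by the $k$ numbers of a \noun{Partition} instance, so that each state of the counter tests one candidate solution. Two copies, perturbed with opposite signs, then agree in some state exactly if the instance is solvable.

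We apply this idea to the landscape of an objective function instead of the execution of an algorithm. The translation drives the counter, and the states of the counter become local minima. For this to work, all states must be equally good before the input is encoded. We will see that optimizing the translation amounts to subtracting the square of a linear function from the cost of a flow. What we need, then, are counters whose states lie exactly on a parabola. The gadget of~\cite{DS13} has this feature, since its $j$-th unit of flow costs $j$ before it is perturbed.

\paragraph{\emph{Considered problems.}}
A \emph{weighted point set} is a finite set of rational points with positive integer weights, given in binary. Let $B$ (blue) and $R$ (red) be two such sets of equal total weight. A \emph{plan} $\pi\colon B\times R\to\mathbb R_{\ge0}$ sends from each blue point, and delivers to each red point, exactly its weight.

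\begin{definition}
The \emph{Earth Mover's Distance} and the \emph{Earth Mover's Distance under translation} are
\[
\EMD_p(B,R)=\min_\pi\sum_{b,r}\pi(b,r)\,\|b-r\|_p,\qquad
\EMDuT_p(B,R)=\min_\tau\EMD_p(B+\tau,R).
\]
\end{definition}

If all weights are one, we call the sets \emph{unweighted} and write $n=|B|=|R|$. The first minimum is then attained by a perfect matching. A \emph{$(1+\eps)$-approximation} is a number between the true value and $1+\eps$ times that value. We measure time in the bit model and denote the input length by~$L$. A running time is $L^{O(1)}\eps^{-o(1)}$ if there is a constant $c$ such that, for every $\alpha>0$, it is at most $C_\alpha L^c\eps^{-\alpha}$ for some constant $C_\alpha$.

\paragraph{\emph{Main contribution.}}
We answer the question of polynomial time in the negative, both in the weighted setting of~\cite{CGKR08} and in the unweighted setting of~\cite{BSWW24}.

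\begin{restatable}{theorem}{thmWeighted}\label{thm:weighted}
Let $1<p<\infty$ be rational. Given weighted point sets in the plane and a number $\eps>0$ in binary, computing a $(1+\eps)$-approximation of $\EMDuT_p$ is NP-hard.
\end{restatable}

\begin{restatable}{theorem}{thmUnweighted}\label{thm:unweighted}
Let $1<p<\infty$ be rational. Unless $\mathrm{FPT}=\mathrm{W[1]}$, no algorithm computes a $(1+\eps)$-approximation of $\EMDuT_p$ for unweighted point sets in the plane in time $L^{O(1)}\eps^{-o(1)}$.
\end{restatable}

By $\mathrm{FPT}\neq\mathrm{W[1]}$ we mean that no algorithm decides in time $g(k)N^{O(1)}$, for any function~$g$, whether a graph with $N$ vertices has a clique of size $k$ (cf.~\cite{DF13}). The function $g$ in our proof is computable if $C_\alpha$ is, for instance if the dependence on $1/\eps$ is polylogarithmic. We do not use the Exponential Time Hypothesis, a refutation of which was recently announced~\cite{OpenAI26}.

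The theorems show that the approximation schemes of~\cite{CGKR08} cannot be made polynomial in $\log(1/\eps)$. They also show that $p=1$ and $p=\infty$ are the only tractable cases among the $L_p$ norms with rational or infinite~$p$. Both carry over to every higher dimension, since translating a planar instance out of its plane only increases distances.

The proofs share one geometric construction, which encodes flows in a subgraph of the square grid as plans between point sets. For Theorem~\ref{thm:weighted} we combine it with a variant of the gadget of Disser and Skutella. This gadget needs exponential capacities. For Theorem~\ref{thm:unweighted} we replace it by a counter with unit capacities that runs through a Gray code.

Several ingredients have predecessors. Pardalos and Vavasis~\cite{PV91} proved that quadratic programming with one negative eigenvalue is NP-hard; we need such a statement for flows in a grid. Parametric shortest path problems with $n^{\Omega(\log n)}$ breakpoints were constructed by Carstensen~\cite{Carstensen83} and by Mulmuley and Shah~\cite{MS01}, and were made planar by Gajjar and Radhakrishnan~\cite{GR19}. From them we take the idea of adding digits to a register and removing them again in reversed copies of a gadget, as well as the use of convex costs to obtain planarity. Our counter differs in that its states lie exactly on a parabola and can be tested against the input.

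\paragraph{\emph{Further results.}}
Hardness extends to the second class of transformations studied in~\cite{CGKR08}.

\begin{restatable}{corollary}{corRigid}\label{cor:rigid}
For $p=2$, Theorems~\ref{thm:weighted} and~\ref{thm:unweighted} remain true if the minimum is taken over all rigid motions of the plane, with or without reflections.
\end{restatable}

The algorithms for $L_1$ and $L_\infty$ examine polynomially many candidate translations. The following statement needs no complexity assumption and shows that, for the other norms, even the local minima are too numerous.

\begin{restatable}{corollary}{corMinima}\label{cor:minima}
Let $1<p<\infty$ be rational. For infinitely many $n$, there are unweighted sets $B,R$ of $n$ points in the plane and $n^{\Omega(\log n)}$ disjoint open discs, each of which contains a local minimum of $\tau\mapsto\EMD_p(B+\tau,R)$.
\end{restatable}

Finally, we improve the upper bound. Here we also allow the asymmetric version of~\cite{BSWW24}, in which $|B|\le|R|=n$ and $B$ is matched to a subset of~$R$.

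\begin{restatable}{theorem}{thmAlgorithm}\label{thm:algorithm}
For unweighted point sets in the plane, a $(1+\eps)$-approximation of $\EMDuT_2$ can be computed in time $2^{O(\sqrt n\log^2 n)}L^{O(1)}\eps^{-o(1)}$.
\end{restatable}

\paragraph{\emph{Outline.}}
Section~\ref{sec:prelim} introduces grid networks, and Section~\ref{sec:embed} turns them into point sets. We construct the counter for weighted points in Section~\ref{sec:weighted} and the one for unweighted points in Section~\ref{sec:unweighted}. Section~\ref{sec:algorithm} describes the algorithm, and Section~\ref{sec:conclusion} lists what remains open. The proofs are given in the appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p\in(1,\infty)$ is a fixed rational number, and constants may depend on~$p$. We write $\|\cdot\|$ for the $L_p$ norm and $|\cdot|$ for the Euclidean norm. Since weights are integers, there is always an integral optimal plan. The triangle inequality gives the following.

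\begin{proposition}\label{prop:lipschitz}
Let $B$ and $R$ each have total weight $M$. Moving every point by at most $\alpha$ changes $\EMD_p(B+\tau,R)$ by at most $2\alpha M$, for every $\tau$.
\end{proposition}

A \emph{grid network} $G$ is a directed graph whose nodes are points of $\mathbb Z^2$ and whose arcs join nodes at distance one, with at most one arc per pair of nodes. Each arc $e$ has integer bounds $\ell_e\le u_e$, and each node has an integer supply. A \emph{flow} is a vector $f$ with $\ell\le f\le u$ such that outflow minus inflow equals the supply at every node. We only consider networks that admit a flow. The \emph{capacity} of arc $e$ is $c_e=u_e-\ell_e$, and we assume that the \emph{total capacity} $m=\sum_ec_e$ is positive.

In addition, $G$ comes with two affine functions $x(f)$ and $y(f)$ with integer coefficients. The \emph{defect} of a flow and the defect of the network are
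\[
\df(f)=y(f)-x(f)^2,\qquad \df(G)=\min_f\df(f).
\]
Thus the defect measures how far the point $(x(f),y(f))$ lies above the standard parabola. The \emph{magnitude} of $G$ is the smallest integer $K\ge2$ that bounds the number of nodes, the number of arcs, and the absolute values of all numbers in its description. Since the defect is concave and the flow polytope is integral, we have the following.

\begin{proposition}\label{prop:integral}
The minimum $\df(G)$ is attained by an integral flow. In particular, it is an integer.
\end{proposition}

\section{From flows to translations}\label{sec:embed}

In this section we turn a grid network $G$ into two point sets whose distance under translation reveals $\df(G)$.

We first normalize $G$. By reversing arcs and negating their flow, we may assume that all arcs point to the right or upwards. Consider a vertical arc $e$ and the set of nodes that lie in its column, at or below its tail. No other vertical arc leaves or enters this set, so flow conservation expresses $f_e$ as a constant plus a signed sum of flows on horizontal arcs. After substituting, we may write
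\begin{equation}\label{eq:normal}
\df(f)=y_0+\ip{\vec y}{f}-\ip{\vec x}{f}^2,
\end{equation}
where the vectors $\vec x,\vec y$ vanish on vertical arcs and $\ip{\vec x}{f}$ differs from $x(f)$ by a constant. All coefficients are integers of absolute value $K^{O(1)}$.

\subsection{Point sets on which all flows tie}

Let $\mathcal A=\{(\pm2,\pm1),(\pm1,\pm2)\}$ be the set of the eight knight's moves. They all have the same norm $\rho=\|(2,1)\|$. For every node $v$ we place a red point at $4v$, of weight
\[
\sum_{e\text{ leaves }v}u_e-\sum_{e\text{ enters }v}\ell_e-(\text{supply of }v).
\]
For every arc $e$ with tail $v$ we place a blue point of weight $c_e$, at $4v+(2,1)$ if $e$ is horizontal and at $4v+(1,2)$ if $e$ is vertical (cf.~Figure~\ref{fig:knight}). A vector $f$ with $\ell\le f\le u$ tells this blue point to send $u_e-f_e$ to the tail and $f_e-\ell_e$ to the head of~$e$. Every red point receives exactly its weight if and only if $f$ is a flow. In particular, the red weights are non-negative. Points of weight zero are omitted.

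\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.65]
  \node (v) at (0,0) [rp,label=below left:$4v$] {};
  \node (w) at (4,0) [rp] {};
  \node (u) at (0,4) [rp] {};
  \node at (4,4) [rp] {};
  \draw[->,black!40] (v) to node[below,black] {$e$} (w);
  \draw[->,black!40] (v) to (u);
  \node (h) at (2,1) [bp] {};
  \node (k) at (1,2) [bp] {};
  \draw[arc] (h) to (v);
  \draw[arc] (h) to node[above right=-2pt] {\small$f_e-\ell_e$} (w);
  \draw[arc] (k) to (v);
  \draw[arc] (k) to (u);
  \node (z) at (12,2) [bp] {};
  \foreach \a/\b in {2/1,2/-1,-2/1,-2/-1,1/2,1/-2,-1/2,-1/-2}{
    \node (q) at (12+\a,2+\b) [rp] {};
    \draw[arc] (z) to (q);}
  \node at (12,-1) {anchor};
\end{tikzpicture}
\caption{\label{fig:knight}
Red points (hollow) represent nodes and blue points (solid) represent arcs. The anchor tops up the mass that travels along each knight's move to exactly $W$.}
\end{figure}

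For $a\in\mathcal A$, let $m_a$ be the mass that is sent in this way between pairs with $b-r=a$. It does not depend on the flow. Indeed, the sum of $f_e$ over all horizontal arcs equals $\sum_vv_1\cdot(\text{inflow}-\text{outflow at }v)$, which is fixed by the supplies, and the same holds for vertical arcs.

We now add an \emph{anchor}. Let $W=Cm^3$ for a sufficiently large integer constant $C$, and let $z$ be an integer point at $L_\infty$ distance at least $10$ from all previous points. We place a blue point of weight $8W-m$ at $z$ and, for every $a\in\mathcal A$, a red point of weight $W-m_a$ at $z-a$.

We call a blue-red pair \emph{short} if its difference lies in $\mathcal A$. Every other pair has distance at least $\|(2,3)\|$, which exceeds $\rho$ by a constant $\gamma>0$. The plans that use only short pairs correspond one-to-one to the flows, and we denote the plan of flow $f$ by~$\pi_f$. Each such plan sends exactly $W$ units along each knight's move. Hence, after translating the blue points by $\tau$, each has the same cost
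\[
W\varphi(\tau),\qquad\text{where }\varphi(\tau)=\sum_{a\in\mathcal A}\|a+\tau\|.
\]

\subsection{Breaking the ties}

We move the blue point of each horizontal arc $e$ by
\[
q_e=(\delta^2\xi_e,\ \delta\vec x_e),
\]
for a small $\delta>0$ and numbers $\xi_e$ that are specified in the proof below. The vertical displacement keeps the point equidistant from the two ends of its arc. However, because the norm is curved, it changes the rate at which a horizontal translation favors one end over the other. This adds a term proportional to $\delta\ip{\vec x}{f}\tau_1$ to the cost of $\pi_f$. Since $\varphi$ grows quadratically around the origin, the best translation gains an amount proportional to $\delta^2\ip{\vec x}{f}^2$. The horizontal displacement supplies the linear part of~\eqref{eq:normal} at the same scale.

\begin{restatable}{lemma}{lemEmbed}\label{lem:embed}
Given a grid network $G$ of total capacity $m$ and magnitude $K$, one can compute in polynomial time weighted point sets $B,R$ in the plane of total weight $O(m^3)$, and positive rationals $\theta\le K^{O(1)}$ and $\eta\ge K^{-O(1)}$, such that
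\[
\bigl|\EMDuT_p(B,R)-\theta-\eta\cdot\df(G)\bigr|\le\eta/10 .
\]
All numbers have $O(\log K)$ bits. In additional time polynomial in $m$ and $\log K$, the sets can be made unweighted, with $O(m^3)$ distinct points.
\end{restatable}

\section{Weighted point sets}\label{sec:weighted}

An instance of \noun{Partition} consists of positive integers $a_1,\dots,a_k$, and asks for signs $\sigma\in\{\pm1\}^k$ with $\sum_i\sigma_ia_i=0$. The problem is NP-complete~\cite{GJ79}.

\subsection{A counting gadget with large capacities}

Let $w=(w_1,\dots,w_k)$ be positive even integers with $w_i\ge w_1+\dots+w_{i-1}$ for all $i$, and let $U\ge\sum_iw_i$. The gadget $N^w$ consists of $k$ nested rings (cf.~Figure~\ref{fig:rings}). Up to subdivision of arcs, it has the recursive structure of the gadget in~\cite{DS13}.

Ring $i$ is the boundary of the square $[-i,i]^2$. If $k-i$ is even, we set $s_i=(-i,0)$, $t_i=(i,0)$, $s_i'=(0,-i)$, and $t_i'=(0,i)$. If $k-i$ is odd, we swap the two coordinates. These four nodes cut the ring into four paths. The paths from $s_i$ to $s_i'$ and from $t_i'$ to $t_i$ get the bounds $[-w_i/2,U]$. The paths from $s_i$ to $t_i'$ and from $s_i'$ to $t_i$ get the bounds $[-U,w_i/2]$. For $i\ge2$, we attach ring $i-1$ by the arcs $(s_i',s_{i-1})$ and $(t_{i-1},t_i')$, with bounds $[-U,U]$. All supplies are zero, and the gadget is connected to the outside only at $s_k$ and $t_k$.

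\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.8]
  \foreach \i in {1,2,3} \draw[thick] (-\i,-\i) rectangle (\i,\i);
  \node (s3) at (-3,0) [bp,label=above left:$s_3$] {};
  \node (t3) at (3,0) [bp,label=above right:$t_3$] {};
  \node (s3p) at (0,-3) [bp,label=below:$s_3'$] {};
  \node (t3p) at (0,3) [bp,label=above:$t_3'$] {};
  \node (s2) at (0,-2) [bp,label=above:$s_2$] {};
  \node (t2) at (0,2) [bp,label=below:$t_2$] {};
  \node (s2p) at (-2,0) [bp,label=left:$s_2'$] {};
  \node (t2p) at (2,0) [bp,label=right:$t_2'$] {};
  \node (s1) at (-1,0) [bp,label=right:$s_1$] {};
  \node (t1) at (1,0) [bp,label=left:$t_1$] {};
  \draw[arc] (-4.6,0) to node[below] {$F_3$} (s3);
  \draw[arc] (t3) to node[below] {$F_3$} (4.6,0);
  \draw[arc] (s3p) to node[right] {$F_2$} (s2);
  \draw[arc] (t2) to node[right] {$F_2$} (t3p);
  \draw[arc] (s2p) to node[below] {$F_1$} (s1);
  \draw[arc] (t1) to node[below] {$F_1$} (t2p);
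\end{tikzpicture}
\caption{\label{fig:rings}
The counting gadget $N^w$ for $k=3$. Ring $i$ enforces $|F_i|\le F_{i-1}+w_i$.}
\end{figure}

Let $F_i$ be the flow that enters ring $i$ from the outside at $s_i$. The same amount leaves it at $t_i$. We set $F_0=0$ and define the cost of the gadget as the affine function
\[
y^w(f)=\sum_{i=1}^k\bigl(2w_iF_{i-1}+w_i^2\bigr).
\]
The gadget touches the parabola exactly at the signed sums of~$w$.

\begin{restatable}{lemma}{lemRings}\label{lem:rings}
Every flow through $N^w$ satisfies $y^w(f)\ge F_k^2$. There is a flow with $F_k=F$ and $y^w(f)=F^2$ if and only if $F=\sum_i\sigma_iw_i$ for some $\sigma\in\{\pm1\}^k$.
\end{restatable}

\subsection{Translations implicitly solve \noun{Partition}}

Let $A=\sum_ia_i$. We use two copies of the gadget that are perturbed in opposite directions,
\[
w_i^+=2(2^iA+a_i),\qquad w_i^-=2(2^iA-a_i),
\]
with $U=\sum_i(w_i^++w_i^-)$. Both sequences grow fast enough, because $2^i-\sum_{j=1}^{i-1}2^j=2$ and hence $w_i^\pm-\sum_{j<i}w_j^\pm\ge2(2A-A)$.

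In~\cite{DS13} the two copies run in parallel, and an additional arc detects when they agree. We connect them in series instead, so that disagreement raises the objective value. The network $G_{\mathrm{part}}$ contains $N^{w^+}$ centered at the origin and $N^{w^-}$ centered at $(2k+1,0)$. An arc joins the node $t_k$ of the first gadget to the node $s_k$ of the second. A path leads from the node $t_k$ of the second gadget, around both gadgets, back to the node $s_k$ of the first. All new arcs have bounds $[-U,U]$. Both gadgets then carry the same flow $F$, and we set
\[
x(f)=2F,\qquad y(f)=2y^{w^+}(f)+2y^{w^-}(f).
\]
All supplies are zero, and the zero flow is feasible.

\begin{restatable}{lemma}{lemPartition}\label{lem:partition}
We have $\df(G_{\mathrm{part}})=0$ if the \noun{Partition} instance has a solution, and $\df(G_{\mathrm{part}})\ge1$ otherwise.
\end{restatable}

Together with Lemma~\ref{lem:embed}, this implies Theorem~\ref{thm:weighted}.

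\section{Unweighted point sets}\label{sec:unweighted}

Lemma~\ref{lem:embed} yields few unweighted points only if the total capacity is small. We therefore need a counter in which a flow is a single path. Let $\Gamma$ be a graph on the vertices $1,\dots,N$, in which we seek a clique of size $k\ge2$. The counter will have $k$ digits from $\{0,\dots,D\}$, where $D=N+2N^3$.

\subsection{A counting gadget with unit capacities}

A path in a small network cannot remember $k$ digits. Instead, we let it guess each digit many times and keep only a sum of digits in a register. The defect will be zero exactly if all guesses for each digit agree.

The path goes through $T=2^k-1$ \emph{phases}. The \emph{level} of phase $t$ is the number $j(t)\in\{1,\dots,k\}$ for which $t$ is an odd multiple of $2^{j(t)-1}$. The set $T_j$ of phases of level $j$ has $2^{k-j}$ elements. Let $S_0=\emptyset$, and let $S_t$ arise from $S_{t-1}$ by adding or removing $j(t)$. We set $\sigma_t=+1$ if $j(t)$ is added and $\sigma_t=-1$ if it is removed. The sequence $S_0,\dots,S_T$ is the reflected Gray code, so it contains every subset of $\{1,\dots,k\}$.

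In phase $t$ the path guesses a number $z_t\in\{0,\dots,D\}$. The \emph{register} starts at $r_0=0$ and is updated by $r_t=r_{t-1}+\sigma_tz_t$. Level $j$ is \emph{consistent} if all $z_t$ with $t\in T_j$ have a common value, which we then call $\zeta_j$. If all levels are consistent, then $r_t=\sum_{j\in S_t}\zeta_j$.

Let $\Lambda=k^22^{2k+3}D^2$ and $\omega_j=\Lambda^{k-j}$, and let $\bar z_j$ be the average of $z_t$ over $t\in T_j$. The state of the counter is
\[
X(z)=\sum_{j=1}^k\omega_j\bar z_j .
\]
To express its square we need products of different digits. We obtain them from squares of the register, using the reflection symmetry of the Gray code. For a phase $t$, a level $i<j(t)$, and $s=2^{i-1}$, let
\[
P_{t,i}=\sigma_t\sigma_{t+s}\bigl(r_{t+s}^2-r_{t+s-1}^2+r_{t-s}^2-r_{t-s-1}^2\bigr).
\]
Here $t-s$ and $t+s$ are the phases of level $i$ nearest to $t$. We will see that $P_{t,i}=2\zeta_iz_t$ whenever the levels $1,\dots,i$ are consistent. Accordingly, we define
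\[
Y(z)=\sum_{j=1}^k\omega_j^2\avg_{t\in T_j}z_t^2+\sum_{i<j}\omega_i\omega_j\avg_{t\in T_j}P_{t,i}.
\]
Since $\Lambda$ is even, $\omega_j/|T_j|$ is an integer. Hence $X$ and $Y$ have integer coefficients.

\begin{restatable}{lemma}{lemGray}\label{lem:gray}
For every $z\in\{0,\dots,D\}^T$ we have $Y(z)\ge X(z)^2$, with equality if and only if all levels are consistent.
\end{restatable}

\subsection{Translations implicitly solve \noun{Clique}}

We give vertex $v$ of $\Gamma$ the \emph{label} $v+2Nv^2\le D$. The sum of the labels of $u$ and $v$ determines $u+v$, by its residue modulo $2N$, and then also $u^2+v^2$. It therefore determines the unordered pair $u,v$. We call a phase $t$ \emph{bad} if $|S_t|=1$ and $r_t$ is not a label, or if $|S_t|=2$ and $r_t$ is not the sum of the labels of two adjacent vertices. Let $Z(z)$ be the number of bad phases. The cost of the counter, perturbed by the input, is $Y+Z$.

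The network $G_{\mathrm{clq}}$ has the nodes $\{0,\dots,TD\}^2$ and all arcs that point to the right or upwards, with bounds $[0,1]$. It has a supply of one at $(0,0)$ and a demand of one at $(TD,TD)$. Its integral flows are the monotone paths between these corners. An arc whose head has coordinate sum $(t-1)D+h$, with $1\le t\le T$ and $1\le h\le D$, is \emph{in step $h$ of phase $t$}. Such an arc is \emph{counting} if it is horizontal and $\sigma_t=+1$, or if it is vertical and $\sigma_t=-1$. The guess $z_t$ of a path is the number of counting arcs that it uses in phase~$t$.

The functions $x$ and $y$ are linear, and their coefficients are the sums of the following contributions.
\begin{enumerate}
\item A counting arc in step $h$ of a phase of level $j$ contributes $\omega_j/|T_j|$ to $x$ and $(2h-1)\,\omega_j^2/|T_j|$ to $y$.
\item After phase $t$, the first coordinate of the path is $r_t+D\cdot|\{t'\le t:\sigma_{t'}=-1\}|$. The node reached thus determines $r_t$. Both $Z$ and the second sum in $Y$ are sums of terms that each depend on a single $r_t$. We charge each such term to $y$ on the arcs in step $D$ of phase~$t$. Terms in $r_0$ are zero.
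\end{enumerate}

\begin{restatable}{lemma}{lemClique}\label{lem:clique}
We have $\df(G_{\mathrm{clq}})=0$ if $\Gamma$ has a clique of size $k$, and $\df(G_{\mathrm{clq}})\ge1$ otherwise. The network has total capacity $O(4^kN^6)$ and magnitude $(2^kN)^{O(k)}$, and it can be constructed in time $(2^kN)^{O(1)}$.
\end{restatable}

The parameter $k$ enters the exponent of $N$ only through the magnitude, that is, through the accuracy required in Lemma~\ref{lem:embed}. This implies Theorem~\ref{thm:unweighted}.

\section{A subexponential algorithm}\label{sec:algorithm}

In this section $p=2$, the sets are unweighted, and $|B|\le|R|=n$. A \emph{matching} assigns a distinct red point to every blue point. We compute a short list of matchings, one of which is nearly optimal for a nearly optimal translation. To this end we combine two known techniques. We search over all planar separators (cf.~\cite{HCL93}), and we run the resulting shallow computation for all parameter values at once, as Megiddo~\cite{Megiddo83} and Mulmuley~\cite{Mulmuley99} do.

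A \emph{selection formula} is a rooted tree whose leaves are labeled by partial matchings. A leaf represents its label. A \emph{choice node} represents everything that one of its children represents. A \emph{union node}, whose children concern disjoint sets of points, represents all unions of one partial matching from each child. Given costs for the blue-red pairs, we find a cheapest represented matching bottom-up, by taking a cheapest child at each choice node.

\begin{restatable}{lemma}{lemFormula}\label{lem:formula}
Suppose that no three points of $B$ and no three points of $R$ are collinear, and let $\Delta>0$ be part of the input. In time $n^{O(\sqrt n)}L^{O(1)}$ one can construct $n^{O(1)}$ selection formulas of depth $O(\log n)$ and size $n^{O(\sqrt n)}$ that represent only matchings and have the following property. For every $\tau$ with $|\tau|\le\Delta$ outside of finitely many lines, one of the formulas represents all matchings of $B+\tau$ into $R$ whose segments do not cross.
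\end{restatable}

Optimal matchings do not cross. We replace distances by piecewise polynomial approximations of degree $O(\log(n/\eps))$. Evaluating a formula then takes $O(\log n)$ rounds of sign tests on polynomials in the two coordinates of $\tau$. Each round has few possible outcomes, and trying all of them gives Theorem~\ref{thm:algorithm}.

\section{Conclusion}\label{sec:conclusion}

We have shown that the Earth Mover's Distance under translation cannot be computed to high accuracy in polynomial time in the Euclidean plane, under standard assumptions. The obstacle is a counter hidden in the dependence of the optimal plan on the translation.

For unweighted points we have not determined the exact growth of the running time. It lies between superpolynomial and $2^{O(\sqrt n\log^2n)}$, while our instances have $n^{\Omega(\log n)}$ local minima. Is there a quasi-polynomial algorithm? Our algorithm also relies on planarity, and we do not address upper bounds in higher dimensions. Finally, Cohen and Guibas~\cite{CG99} proposed to alternate between optimizing the plan and optimizing the translation. It would be interesting to know whether this heuristic is NP-mighty in the sense of~\cite{DS13}.

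\newpage
\appendix

\section{Omitted proofs of Section~\ref{sec:embed}}\label{app:embed}

\lemEmbed*

\begin{proof}
We write $O^*(\cdot)$ to hide factors $K^{O(1)}$ whose exponent depends only on $p$, and in particular not on $\delta$. We take $\delta=K^{-\nu}$, where the integer constant $\nu$ is large enough for all claims made ``for small $\delta$''. We first allow real coordinates and round them at the end.

\emph{The constants.} The norm is smooth at all points with two non-zero coordinates. Let $(g_1,g_2)$ be its gradient and $(h_{ij})$ its Hessian at $(2,1)$. Then
\[
g_1=(2/\rho)^{p-1}>0,\qquad h_{12}=(1-p)\,2^{p-1}\rho^{1-2p}\neq0 .
\]
The Hessian is positive semidefinite, so $h_{11},h_{22}>0$. At $(-2,1)$ the entries $g_1$ and $h_{12}$ change sign, and the others stay the same. By the symmetries of $\mathcal A$, the eight gradients sum to zero and the eight Hessians sum to $\kappa I$, where $\kappa=4(h_{11}+h_{22})$. Hence
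\begin{equation}\label{eq:phi}
\varphi(\tau)=8\rho+\tfrac{\kappa}{2}|\tau|^2+O(|\tau|^3)\qquad\text{for }|\tau|\le\tfrac12 .
\end{equation}
Since $\varphi$ is convex, there is thus a constant $\kappa'>0$ with $\varphi(\tau)\ge8\rho+\kappa'\min\{|\tau|^2,|\tau|\}$ for all $\tau$. We set
\[
\beta=\frac{2h_{12}^2}{W\kappa},\qquad \chi=\ip{\vec x}{u+\ell},\qquad \xi=\frac{\beta}{2g_1}\,(\chi\vec x-\vec y).
\]
Then $\|q_e\|=O^*(\delta)$. For small $\delta$ we have $\|q_e\|\le\min\{1,\gamma\}/(10m)$ for all $e$. From now on, $B$ denotes the blue set after the displacements.

\emph{Optimal translations are short.} The blue points other than $z$ have total weight $m$. In every plan, the red point $z-a$ therefore receives at least $W-m_a-m\ge W-2m$ from $z$. It follows that $\EMD_p(B+\tau,R)\ge(W-2m)\varphi(\tau)$ for all $\tau$. On the other hand, every plan $\pi_f$ costs at most $8W\rho+1$ at $\tau=0$. So an optimal translation satisfies
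\[
\kappa'\min\{|\tau|^2,|\tau|\}\le\frac{16m\rho+1}{W-2m}.
\]
As $W=Cm^3$, a sufficiently large constant $C$ guarantees $\|\tau\|\le\gamma/(10m)$.

\emph{Optimal plans are flows.} Let $\|\tau\|\le\gamma/(10m)$, let $\pi$ be an integral plan that uses a pair that is not short, and let $f$ be any flow. Without translation and displacements, $\pi$ costs at least $8W\rho+\gamma$ and $\pi_f$ costs exactly $8W\rho$. The entries of $\pi-\pi_f$ that belong to blue points other than $z$ have absolute values summing to at most $2m$. The same bound holds for the entries that belong to $z$, because both plans deliver the same amount to each red point. Translation and displacements change the cost of each pair by at most $\gamma/(5m)$, and so they change the difference in cost by at most $4\gamma/5$. Hence $\pi$ is not optimal. Writing $\Phi_f(\tau)$ for the cost of $\pi_f$ between $B+\tau$ and $R$, we obtain
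\begin{equation}\label{eq:envelope}
\EMD_p(B+\tau,R)=\min_{f\text{ integral}}\Phi_f(\tau)\qquad\text{for }\|\tau\|\le\gamma/(10m).
\end{equation}
Together with the previous step, and since every $\Phi_f(\tau)$ is the cost of some plan, this shows that $\EMDuT_p(B,R)$ is the minimum of $\Phi_f(\tau)$ over all integral $f$ and all $\tau$.

\emph{The cost of a flow.} Let $e$ be horizontal and $|\tau|\le1/2$. For $a=(\pm2,1)$, Taylor's theorem gives
\begin{multline*}
\|a+\tau+q_e\|-\|a+\tau\|
=\delta g_2\vec x_e+\delta h_{22}\vec x_e\tau_2+\tfrac12\delta^2h_{22}\vec x_e^{\,2}\\
\pm\bigl(\delta^2g_1\xi_e+\delta h_{12}\vec x_e\tau_1\bigr)+O^*\bigl((\delta+|\tau|)^3\bigr).
\end{multline*}
The upper sign applies to the mass $u_e-f_e$ sent to the tail, and the lower sign to the mass $f_e-\ell_e$ sent to the head. These masses have sum $c_e$ and difference $d_e=u_e+\ell_e-2f_e$. We sum over all horizontal arcs and add $W\varphi(\tau)$. With~\eqref{eq:phi} this yields
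\[
\Phi_f(\tau)=\theta_1+\tfrac{W\kappa}{2}|\tau|^2+\delta h_{12}\ip{\vec x}{d}\tau_1+\delta h_{22}\ip{\vec x}{c}\tau_2+\delta^2g_1\ip{\xi}{d}+O^*\bigl((\delta+|\tau|)^3\bigr),
\]
where $\theta_1=8W\rho+\delta g_2\ip{\vec x}{c}+\frac12\delta^2h_{22}\sum_ec_e\vec x_e^{\,2}$. We complete the square around
\begin{equation}\label{eq:tauf}
\tau_f=-\frac{\delta}{W\kappa}\Bigl(h_{12}\ip{\vec x}{d},\ h_{22}\ip{\vec x}{c}\Bigr),\qquad\text{where }\ip{\vec x}{d}=\chi-2\ip{\vec x}{f}.
\end{equation}
Apart from $\frac{W\kappa}{2}|\tau-\tau_f|^2$ and the error, the part that depends on $f$ is $\delta^2$ times
\begin{align*}
g_1\ip{\xi}{d}-\tfrac{\beta}{4}\ip{\vec x}{d}^2
&=g_1\ip{\xi}{u+\ell}+\beta\ip{\vec y-\chi\vec x}{f}-\beta\bigl(\tfrac{\chi}{2}-\ip{\vec x}{f}\bigr)^2\\
&=g_1\ip{\xi}{u+\ell}-\beta\bigl(\tfrac{\chi^2}{4}+y_0\bigr)+\beta\df(f).
\end{align*}
Therefore
\begin{equation}\label{eq:main}
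\Phi_f(\tau)=\theta+\beta\delta^2\df(f)+\tfrac{W\kappa}{2}|\tau-\tau_f|^2+O^*\bigl((\delta+|\tau|)^3\bigr),
\end{equation}
where the number
\[
\theta=\theta_1+\delta^2\Bigl(g_1\ip{\xi}{u+\ell}-\beta\bigl(\tfrac{\chi^2}{4}+y_0\bigr)-\frac{h_{22}^2\ip{\vec x}{c}^2}{2W\kappa}\Bigr)=8W\rho+O^*(\delta)
\]
depends neither on $f$ nor on $\tau$.

\emph{Minimizing.} We have $|\tau_f|=O^*(\delta)$, so the error in~\eqref{eq:main} is $O^*(\delta^3)$ on the disc $|\tau-\tau_f|\le\delta$. For small $\delta$, the convex function $\Phi_f$ is thus larger on the boundary of this disc than at its center, and its global minimum lies inside the disc. This minimum is $\theta+\beta\delta^2\df(f)+O^*(\delta^3)$. By Proposition~\ref{prop:integral},
\[
\EMDuT_p(B,R)=\theta+\beta\delta^2\df(G)+O^*(\delta^3).
\]

\emph{Rounding.} Since $p$ is a fixed rational, the constants $\rho,g_i,h_{ij}$ are fixed algebraic numbers. So we can compute, in polynomial time, rationals with $O(\log K)$ bits that are within $\delta^3$ of all coordinates, of $\theta$, and of $\beta\delta^2$. We call the last one $\eta$. By Proposition~\ref{prop:lipschitz}, and since $|\df(G)|=O^*(1)$, the total error remains $O^*(\delta^3)$. As $1/\beta=O^*(1)$, it is at most $\eta/10$ for small $\delta$.

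To obtain unweighted sets, we replace every point by as many distinct points as its weight, all within distance $\delta^3$ of it. This gives $8W=O(m^3)$ points of each color. By Proposition~\ref{prop:lipschitz}, it changes $\EMD_p(B+\tau,R)$ by $O^*(\delta^3)$ for every~$\tau$.
\end{proof}

\section{Omitted proofs of Section~\ref{sec:weighted}}

\lemRings*

\begin{proof}
Consider ring $i$. Let $f_1,f_2,f_3,f_4$ be the flows on its paths from $s_i$ to $s_i'$, from $t_i'$ to $t_i$, from $s_i$ to $t_i'$, and from $s_i'$ to $t_i$, respectively. Flow conservation says that
\[
f_1+f_3=f_2+f_4=F_i,\qquad f_1-f_4=f_2-f_3=F_{i-1}.
\]
Hence $F_i+F_{i-1}=f_1+f_2\ge-w_i$ and $F_i-F_{i-1}=f_3+f_4\le w_i$, that is,
\begin{equation}\label{eq:ring}
|F_i|\le F_{i-1}+w_i .
\end{equation}
Conversely, any numbers $F_1,\dots,F_k\in[-U,U]$ that satisfy~\eqref{eq:ring} are realized by the flow with $f_1=f_2=(F_i+F_{i-1})/2$ and $f_3=f_4=(F_i-F_{i-1})/2$ in ring~$i$.

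Since $F_0=0$, we have the telescoping identity
\[
y^w(f)-F_k^2=\sum_{i=1}^k\bigl((F_{i-1}+w_i)^2-F_i^2\bigr).
\]
By~\eqref{eq:ring}, every summand is non-negative. If all are zero, then $F_i=\pm(F_{i-1}+w_i)$ for all $i$, and by induction $F_k$ is a signed sum of $w_1,\dots,w_k$.

Now let $\sigma\in\{\pm1\}^k$ be given. Put $\sigma_{k+1}=1$ and $F_i=\sigma_{i+1}\sum_{j\le i}\sigma_jw_j$. Then $F_{i-1}+w_i=\sigma_i\sum_{j\le i}\sigma_jw_j=\pm F_i$. This number is non-negative because $w_i\ge\sum_{j<i}w_j$. So~\eqref{eq:ring} holds with equality for all $i$, and we obtain a flow with $F_k=\sum_j\sigma_jw_j$ and $y^w(f)=F_k^2$.
\end{proof}

\lemPartition*

\begin{proof}
We have $\df(f)=2(y^{w^+}(f)-F^2)+2(y^{w^-}(f)-F^2)$. By Lemma~\ref{lem:rings}, this is non-negative. Moreover, it is zero for some flow if and only if there are $\sigma,\sigma'\in\{\pm1\}^k$ with $\sum_i\sigma_iw_i^+=\sum_i\sigma_i'w_i^-$, or equivalently
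\[
A\sum_{i=1}^k(\sigma_i-\sigma_i')\,2^i=-\sum_{i=1}^k(\sigma_i+\sigma_i')\,a_i .
\]
If $\sigma\neq\sigma'$, the left-hand side is a non-zero multiple of $4A$, while the right-hand side has absolute value at most $2A$. The equation therefore holds exactly if $\sigma=\sigma'$ and $\sum_i\sigma_ia_i=0$. The claim follows with Proposition~\ref{prop:integral}.
\end{proof}

\thmWeighted*

\begin{proof}
The network $G_{\mathrm{part}}$ has $O(k^2)$ arcs and magnitude $(2^kA)^{O(1)}$. We apply Lemma~\ref{lem:embed} to it and set $\eps=\eta/(2\theta+2\eta)$. All of this takes polynomial time. If $\df(G_{\mathrm{part}})=0$, then a $(1+\eps)$-approximation is at most $(1+\eps)(\theta+\eta/10)\le\theta+0.6\eta$. If $\df(G_{\mathrm{part}})\ge1$, then it is at least $\theta+0.9\eta$. By Lemma~\ref{lem:partition}, it decides the \noun{Partition} instance.
\end{proof}

\section{Omitted proofs of Section~\ref{sec:unweighted}}

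\lemGray*

\begin{proof}
We first establish the symmetry of the phases. Let $t$ be a phase, $i<j(t)$, and $1\le s'\le s=2^{i-1}$. Both $t$ and $2^k$ are multiples of $2^i>s'$. Hence $t-s'$ and $t+s'$ are phases, and both have level $j(s')\le i$. The phases strictly between them, other than $t$, come in mirror pairs of equal level. So level $j(s')$ occurs an even number of times between them, which means that $\sigma_{t-s'}=-\sigma_{t+s'}$.

Now suppose that the levels $1,\dots,i$ are consistent. Then the register updates of mirror phases cancel. With $r=r_{t-s}$ and $\sigma=\sigma_{t+s}$ we get
\[
r_{t-s-1}=r+\sigma\zeta_i,\qquad r_{t+s-1}=r+\sigma_tz_t,\qquad r_{t+s}=r+\sigma_tz_t+\sigma\zeta_i .
\]
Substituting into the definition gives
\begin{equation}\label{eq:product}
P_{t,i}=2\zeta_iz_t .
\end{equation}

Let $V_j=\avg_{t\in T_j}z_t^2-\bar z_j^{\,2}\ge0$ be the variance of the guesses of level $j$. Expanding $X(z)^2$, we obtain
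\[
Y(z)-X(z)^2=\sum_{j}\omega_j^2V_j+\sum_{i<j}\omega_i\omega_j\Bigl(\avg_{t\in T_j}P_{t,i}-2\bar z_i\bar z_j\Bigr).
\]
If all levels are consistent, then all terms vanish by~\eqref{eq:product}.

Otherwise, let $i^*$ be the smallest level that is not consistent, and let $\mu=|T_{i^*}|$, so that $2\le\mu\le2^{k-1}$. At least $\mu-1$ of the unordered pairs of phases in $T_{i^*}$ have different integer guesses. Hence $V_{i^*}\ge(\mu-1)/\mu^2\ge2^{-k}$.

In the second sum, the terms with $i<i^*$ vanish by~\eqref{eq:product}. There are at most $k^2/2$ other terms, and each has $\omega_i\omega_j\le\omega_{i^*}^2/\Lambda$. Since $|r_t|\le TD$ and $|r_t-r_{t-1}|\le D$, we have $|P_{t,i}|\le4TD^2$. Each bracket therefore has absolute value at most $4TD^2+2D^2\le2^{k+3}D^2$. Altogether,
\[
Y(z)-X(z)^2\ge\omega_{i^*}^2\Bigl(2^{-k}-\frac{k^22^{k+2}D^2}{\Lambda}\Bigr)=2^{-k-1}\omega_{i^*}^2>0 .\qedhere
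\]
\end{proof}

\lemClique*

\begin{proof}
Consider a monotone path $f$ with guesses $z$. By construction, $x(f)=X(z)$. In phase $t$ the path uses counting arcs in $z_t$ different steps $h$. The sum of $2h-1$ over these steps is at least $z_t^2$, with equality if they are the first $z_t$ steps. Hence $y(f)\ge Y(z)+Z(z)$. Moreover, every $z\in\{0,\dots,D\}^T$ belongs to a path for which equality holds. By Proposition~\ref{prop:integral},
\[
\df(G_{\mathrm{clq}})=\min_z\bigl(Y(z)-X(z)^2+Z(z)\bigr).
\]
By Lemma~\ref{lem:gray}, this integer is non-negative, and it is zero if and only if there is a $z$ with all levels consistent and no bad phase.

For consistent levels we have $r_t=\sum_{j\in S_t}\zeta_j$, and every set of one or two levels occurs as some $S_t$. So no phase is bad exactly if each $\zeta_j$ is the label of a vertex $v_j$ and, for all $i<j$, the number $\zeta_i+\zeta_j$ is the sum of the labels of two adjacent vertices. Such a sum determines its two vertices. The condition thus says that $v_1,\dots,v_k$ are pairwise adjacent, and in particular distinct.

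The network has $O(T^2D^2)=O(4^kN^6)$ arcs of capacity one. Its coefficients are at most $\Lambda^{2k}(kTD)^{O(1)}=(2^kN)^{O(k)}$ in absolute value, and each can be computed from its definition in time $(2^kN)^{O(1)}$.
\end{proof}

\thmUnweighted*

\begin{proof}
Suppose that there is such an algorithm. Given $\Gamma$ and $k$, we apply the unweighted version of Lemma~\ref{lem:embed} to $G_{\mathrm{clq}}$. By Lemma~\ref{lem:clique}, this takes time $(2^kN)^{O(1)}$ and yields an input of length $L=(2^kN)^{O(1)}$. As in the proof of Theorem~\ref{thm:weighted}, a $(1+\eps)$-approximation with $\eps=\eta/(2\theta+2\eta)$ tells us whether $\Gamma$ has a clique of size $k$. Here $1/\eps=(2^kN)^{O(k)}$. Using the bound on the running time for $\alpha=1/k$, we see that the algorithm stops within
\[
C_{1/k}\,L^c\,\eps^{-1/k}=C_{1/k}\,(2^kN)^{O(1)}
\]
steps. The exponent does not depend on $k$, so \noun{Clique} is fixed-parameter tractable.
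\end{proof}

\section{Omitted proofs of Section~\ref{sec:algorithm}}

We use two known results. First, every maximal plane graph with $\mu\ge3$ vertices has a simple cycle of length $O(\sqrt\mu)$ with at most $2\mu/3$ vertices strictly inside and at most $2\mu/3$ vertices strictly outside~\cite{Miller86}. Second, $s$ rational polynomials in two variables, of degree at most $d$ and with coefficients of $b$ bits, take $(sd)^{O(1)}$ different sign vectors on $\mathbb R^2$, and these can be listed in time $(sdb)^{O(1)}$~\cite{BPR06}.

\lemFormula*

\begin{proof}
Choose three auxiliary points whose triangle contains $R$ and $B+\tau$ in its interior for all $|\tau|\le\Delta$, such that no three of the red and auxiliary points are collinear. Only the blue points move with $\tau$. The orientation determinant of any three points is a non-zero affine function of $\tau$. So the translations for which three points are collinear lie on $O(n^3)$ lines. These lines cut the plane into $n^{O(1)}$ open convex cells. Within a cell, no point ever meets the line through two others. Whether a sequence of points forms a simple polygon, and which points lie inside it, is therefore the same throughout the cell, and we can determine it at one rational sample point. We build one formula for each cell.

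The formula is defined recursively for sets $Q$ of blue and red points, starting with all of them. It represents matchings of the blue points of $Q$ into the red points of $Q$. If $|Q|<24$, it is a choice among all such matchings. Otherwise, it is a choice among all \emph{splits} of $Q$. A split consists of
\begin{itemize}
\item a simple polygon with $O(\sqrt{|Q|})$ corners, taken from $Q$ and the auxiliary points, and
\item a partial matching in $Q$ that covers all blue corners and in which every pair contains a corner.
\end{itemize}
Let $Q_1$ and $Q_2$ be the points of $Q$ inside and outside the polygon that are neither corners nor covered by the partial matching. We require $|Q_1|,|Q_2|\le3|Q|/4$. The split is represented by the union of its partial matching and the formulas for $Q_1$ and $Q_2$. Nodes that represent nothing are deleted. There are $|Q|^{O(\sqrt{|Q|})}$ splits, and the sets shrink geometrically. Hence the depth is $O(\log n)$ and the size is $n^{O(\sqrt n)}$.

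Now let $\tau$ lie in the cell, with $|\tau|\le\Delta$. We show by induction that the formula for $Q$ represents every non-crossing matching of $Q$. This is clear for $|Q|<24$. Otherwise, extend the segments of the matching to a triangulation of $Q$ and the auxiliary points. This is a maximal plane graph. Its separating cycle is a simple polygon with at most $\frac23(|Q|+3)\le\frac34|Q|$ points on either side, and no segment of the matching crosses it. Together with the pairs that contain a corner, it forms a split. The remaining pairs form non-crossing matchings of $Q_1$ and of $Q_2$, which are represented by induction.
\end{proof}

\thmAlgorithm*

\begin{proof}
Let $\OPT=\EMDuT_2(B,R)$ and $\eps\le1$. After scaling, which increases $L$ polynomially, the coordinates are integers. We test whether $\OPT=0$ by trying all translations $r-b$. If not, then every matching has two different integer vectors $r-b$, and so $\OPT\ge1$. We try all $O(L)$ relevant powers of two and may thus assume that we know $H$ with $H/2<\OPT\le H$. Let $\alpha=\eps H/(30n)$.

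\emph{General position.} We move each point by at most $\alpha$ so that no three blue and no three red points are collinear. This can be done one point at a time, since fewer than $n^2$ lines cannot cover a fine $n^2\times n^2$ grid. We apply Lemma~\ref{lem:formula} with a bound $\Delta=2^{O(L)}$ that exceeds the length of an optimal translation by more than $\alpha$. There is a translation $\tau^*$ within $\alpha$ of an optimal one that avoids the exceptional lines and for which no three points are collinear. For the moved points, an optimal matching at $\tau^*$ costs at most $\OPT+3n\alpha$. It does not cross, since exchanging the red ends of two crossing segments would make it cheaper. Hence one of the formulas represents it.

\emph{Polynomial costs.} We approximate the function $\lambda\mapsto\min\{\sqrt\lambda,4H\}$ on $\lambda\ge0$ with error at most $\alpha$, by a piecewise polynomial $\psi$ with rational coefficients. Below $\alpha^2$ we use $0$, and above $16H^2$ we use $4H$. We cut the range in between into $O(\log(n/\eps))$ intervals whose endpoints differ by a factor of at most two. On each, we use a rounded Taylor polynomial of $\sqrt\lambda$ at the midpoint, for which degree $O(\log(n/\eps))$ suffices. We give the pair $b,r$ the cost $\psi(|b+\tau-r|^2)$.

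Evaluating the right formula with these costs at $\tau^*$ returns a matching of $\psi$-cost at most $\OPT+4n\alpha$. The sum of its distances, each truncated at $4H$, is then at most $\OPT+5n\alpha<4H$. So no distance is truncated. For the original points, this matching has cost at most $\OPT+7n\alpha\le(1+\eps/2)\OPT$ at $\tau^*$.

\emph{Evaluation without knowing $\tau^*$.} We evaluate every formula in $O(\log n)$ rounds. In the first round, we consider the polynomials $|b+\tau-r|^2-\lambda$ for all pairs $b,r$ and all breakpoints $\lambda$ of $\psi$. Their signs select a piece of $\psi$ for each pair. After that, the cost of every partial matching is a known polynomial in $\tau$ of degree $O(\log(n/\eps))$. Each later round treats all nodes of one height, whose children have already been assigned partial matchings. It considers the differences in cost between any two children of a choice node. Their signs determine a cheapest child, with ties broken in a fixed order.

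In every round, we branch over all sign vectors that the polynomials of this round take on $\mathbb R^2$. Every branch ends with some matching, and the branch that follows the signs at $\tau^*$ ends with the matching found above. A round involves $n^{O(\sqrt n)}\log(n/\eps)$ polynomials. The total number of branches is therefore
\[
\bigl(n^{O(\sqrt n)}\log(n/\eps)\bigr)^{O(\log n)}\le2^{O(\sqrt n\log^2n)}\cdot2^{O((\log\log(4/\eps))^2)}.
\]
The last factor is $\eps^{-o(1)}$. All coefficients have bit length polynomial in $L$ and $\log(1/\eps)$, so the time is larger than this number only by a factor $n^{O(\sqrt n)}(L+\log(1/\eps))^{O(1)}$.

For each matching on the list, the cost is a convex function of $\tau$ with minimum at least one. The ellipsoid method~\cite{GLS88} yields a $(1+\eps/3)$-approximation of this minimum in time polynomial in $L$ and $\log(1/\eps)$. We return the smallest value found. It lies between $\OPT$ and $(1+\eps/2)(1+\eps/3)\OPT\le(1+\eps)\OPT$.
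\end{proof}

\section{Omitted proofs of the corollaries}

\corRigid*

\begin{proof}
Let $B,R$ be the sets from Lemma~\ref{lem:embed}. They have total weight $M$ and lie in a disc of radius $\Delta\ge1$ around the origin. For $H>16M\Delta$, let $z_1=(0,0)$, $z_2=(3H,0)$, and $z_3=(0,4H)$. Let $B'$ be the union of the three copies $B+z_i$, and let $R'$ be the union of the three copies $R+z_i$. Using a translation, we see that the optimum for $B',R'$ is at most $3\,\EMDuT_2(B,R)\le6M\Delta$.

Consider an optimal rigid motion $g$ and an integral optimal plan. Every pair in use has distance at most $6M\Delta$. The red points served by one copy of $B$ are thus within $14M\Delta$ of each other, and so they lie in a single copy of $R$. Hence the plan permutes the copies. If it sends copy $i$ to copy $j$, then $|g(z_i)-z_j|\le8M\Delta$. The sides of the triangle $z_1z_2z_3$ differ in length by at least $H>16M\Delta$, so the permutation is the identity.

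It follows that the linear part of $g$ moves $z_2$ and $z_3$ by at most $16M\Delta$. It therefore differs from the identity by $O(M\Delta/H)$ in operator norm. On each copy of $B$, the map $g$ agrees with some translation up to $O(M\Delta^2/H)$. By Proposition~\ref{prop:lipschitz}, the optimum for $B',R'$ is at least $3\,\EMDuT_2(B,R)-O(M^2\Delta^2/H)$.

We can choose $H=K^{O(1)}$ so that the error is at most $\eta/100$. The proofs of Theorems~\ref{thm:weighted} and~\ref{thm:unweighted} then go through with all thresholds multiplied by three.
\end{proof}

\corMinima*

\begin{proof}
Let $\Gamma$ be the complete graph on $N=2^k$ vertices, and apply the unweighted version of Lemma~\ref{lem:embed} to $G_{\mathrm{clq}}$. The number of points is $n=2^{\Theta(k)}$. Every integral flow has non-negative defect. Each ordered choice of $k$ distinct vertices gives an integral flow $f$ of defect zero with $x(f)=\sum_j\Lambda^{k-j}\zeta_j$. Since $\Lambda>D$, these values are distinct. There are at least $(N/2)^k=n^{\Omega(\log n)}$ of them.

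We use the notation of Appendix~\ref{app:embed} and set $\lambda=|h_{12}|\delta/(W\kappa)$. By~\eqref{eq:tauf}, two integral flows $f,f'$ have $\tau_f=\tau_{f'}$ if $x(f)=x(f')$, and $|\tau_f-\tau_{f'}|\ge2\lambda$ otherwise. So the open discs of radius $\lambda$ around the points $\tau_f$ of the above flows are disjoint. Moreover, a point on the boundary of such a disc has distance at least $\lambda$ from $\tau_{f'}$ for every integral flow~$f'$.

All these discs lie within distance $O^*(\delta)$ of the origin, so~\eqref{eq:envelope} and~\eqref{eq:main} apply. Rounding and splitting the points adds only $O^*(\delta^3)$. At the center of each disc, $\EMD_p(B+\tau,R)$ is thus at most $\theta+O^*(\delta^3)$. On its boundary, it is at least
\[
\theta+\tfrac{W\kappa}{2}\lambda^2-O^*(\delta^3)=\theta+\tfrac14\beta\delta^2-O^*(\delta^3).
\]
For small $\delta$, the minimum over each closed disc is therefore attained in its interior.
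\end{proof}

\end{document}
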